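# Complete classification of dark states in Kerr-nonlinear Fock-state lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fock-state lattices (FSLs) turn atom-field models into hopping problems, in which dark states arise from destructive interference. For the $N$-mode Jaynes-Cummings (JC) model with degenerate linear modes, the $n$-excitation subspace is known to contain $\binom{N+n-2}{N-2}$ dark states, all built from dark modes. Kerr nonlinearity generally destroys these modes. In this work, we find all dark states of the $N$-mode JC model with arbitrary mode frequencies and arbitrary Kerr coefficients of either sign. They are spanned by products of explicit determinants, singlets of such determinants, and factors involving the linear modes. One finite sum gives their number for every $n$. A nonvacuum dark state exists exactly when two modes have equal frequencies, or have opposite Kerr coefficients and a matching detuning. For nonzero Kerr coefficients of one sign, a dark state holds at most $N(N-1)/2$ photons, and this bound is sharp.

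## I. Introduction

In an FSL, the sites are the Fock states of a quantum-optical system and the bonds are its allowed transitions [1]. The multimode JC model generates such lattices in any dimension, and it has been used to observe topological states of light [2].

Dark states are the eigenstates that avoid every site on which the atom is excited. Zhao, Xu, Kuang, and Liao [3] studied them with the arrowhead-matrix method [4]. For $N$ degenerate linear modes they found $\binom{N+n-2}{N-2}$ dark states with $n$ excitations, and identified them with Fock states of dark modes. The method has since been applied to general multilevel systems [5] and to Rydberg atoms in a cavity [6]. It leaves a null-space problem for each degenerate block, and these blocks grow with $N$ and $n$.

Less is known for nonlinear modes. Wu and Pang showed that Kerr terms alone generally fail to preserve a dark mode [7]. Dark and subradiant states of anharmonic modes have been studied in transmon arrays [8], in weakly anharmonic pairs [9], and in the permutation-symmetric sector of identical resonators [10]. Exact descriptions are available for two-level emitters [11,12], and for identical multilevel emitters through Schur-Weyl duality [13]. That duality does not apply when the frequencies and Kerr coefficients differ between modes.

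In this work, we determine the number and form of the dark states for all $N$, all $n$, and all real frequencies and Kerr coefficients. No genericity or weak-nonlinearity assumption is made. The result of Ref. [3] is the case of equal frequencies and zero Kerr coefficients.

The proof borrows ideas from invariant theory. Unitriangular invariants of vectors and covectors were described by Shmel'kin [14], and invariants of the derived subgroup by Panyushev [15]. Degree bounds on matrix coefficients go back to Zhelobenko [16], and bookkeeping by segments to Zelevinsky [17]. In our problem each vector or covector is confined to its own coordinate subspace, as for staircase matrices [18], so we prove the required basis theorem directly.

Section II introduces the model and states the counting formula. Sections III-V treat two, three, and four modes. Section VI proves the formula and constructs the states for any $N$, and Sec. VII concludes.

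## II. The multimode Kerr JC models and the segment method

We consider a two-level atom coupled to $N$ Kerr modes ($\hbar=1$),

$$
H=\omega_0|e\rangle\langle e|+H_f+\sigma_+B+\sigma_-B^\dagger ,\tag{1}
$$

$$
H_f=\sum_{j=1}^N\Big(\omega_ja_j^\dagger a_j+\frac{K_j}{2}a_j^{\dagger2}a_j^2\Big),\qquad B=\sum_{j=1}^Ng_ja_j .\tag{2}
$$

The real numbers $\omega_j$ and $K_j$ are arbitrary, and all $g_j$ are nonzero. The excitation number $n$ is conserved. A dark state is an eigenstate of the form $|g\rangle|\psi\rangle$. Equivalently, $\psi$ is an eigenstate of $H_f$ with $B\psi=0$.

Let $\mathcal D$ be the span of these field states at finite photon number, and let $D_n$ be the dimension of its $n$-photon part. We seek $Z(q)=\sum_nD_nq^n$. We write field states as polynomials in $z_j=a_j^\dagger/g_j$ acting on the vacuum, so that $B=\sum_j\partial/\partial z_j$.

The transition between $k$ and $k+1$ photons in mode $j$ has frequency $\omega_j+kK_j$. Sorting transitions by frequency gives $B=\sum_\nu B_\nu$, where

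$$
B_\nu=\sum_{(j,k):\ \omega_j+kK_j=\nu}g_j\sqrt{k+1}\,|k\rangle_j\langle k+1|,\qquad [H_f,B_\nu]=-\nu B_\nu .\tag{3}
$$

For an eigenstate $\psi$ of $H_f$, the vectors $B_\nu\psi$ have different energies. Hence $B\psi=0$ forces each of them to vanish. Conversely, the common kernel of the $B_\nu$ is invariant under $H_f$ and the photon number, so it is spanned by their eigenstates. Therefore

$$
\mathcal D=\bigcap_\nu\ker B_\nu .\tag{4}
$$

We group the nonlinear modes into *ladders*. Modes $j$ and $k$ belong to the same ladder if $|K_j|=|K_k|=\kappa>0$ and $\omega_j-\omega_k\in\kappa\mathbb Z$. All transition frequencies of a ladder then have the form $\nu_i=\Omega+i\kappa$, with fixed $\Omega$ and integer $i$.

A mode is called *rising* if $K_j>0$ and *falling* if $K_j<0$. Its state with $n_j$ photons is labeled by an integer *level* $m_j$:

$$
\begin{aligned}
\text{rising:}\quad&m_j=s_j+n_j, &&\text{where } \omega_j=\nu_{s_j},\\
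\text{falling:}\quad&m_j=t_j-n_j, &&\text{where } \omega_j=\nu_{t_j-1}.
\end{aligned}\tag{5}
$$

In both cases, the transition between levels $i$ and $i+1$ has frequency $\nu_i$.

Within a ladder we list first the rising modes, by nondecreasing $s_j$, and then the falling modes, by nonincreasing $t_j$. A Fock state of the ladder is then a word $w=(m_1,m_2,\dots)$. We read it from left to right while keeping a list of integer segments $[c,h]$, which is initially empty. We call $h$ the *top* of the segment and allow $c=-\infty$. The letter $m$ of mode $j$ acts as follows.

- **(R1)** If the mode is rising and $m=s_j$, open a new segment $[m,m]$.
- **(R2)** If it is rising and $m>s_j$, choose a segment $[c,m-1]$ with the largest $c$ and replace it by $[c,m]$.
- **(F1)** If it is falling and $m=t_j$, open a new segment $[-\infty,m-1]$.
- **(F2)** If it is falling and $m<t_j$, choose a segment $[c,m]$ with the smallest $c$. Replace it by $[c,m-1]$, or delete it if $c=m$.

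Ties are broken in any fixed way. The word is *admissible* if the segment required by (R2) or (F2) is always present. We write $d_i(w)$ for the number of final segments with top $i$.

Let $\mathbf w=(w_\alpha)$ be a choice of one admissible word for each ladder $\alpha$, and let $|\mathbf w|$ be its total photon number. Put $d_{\alpha\nu}=d_i(w_\alpha)$ if $\nu$ is the frequency $\nu_i$ of ladder $\alpha$, and $d_{\alpha\nu}=0$ otherwise. Let $L_\nu$ be the number of linear modes ($K_j=0$) with frequency $\nu$. Our main result is the following.

*For all real $\omega_j$ and $K_j$ and all nonzero $g_j$,*

$$
Z(q)=\sum_{\mathbf w}q^{|\mathbf w|}\prod_\nu\Big[(1-q)^{1-L_\nu}\prod_\alpha\big(1+q+\dots+q^{d_{\alpha\nu}}\big)\Big]_+ ,\tag{6}
$$

*where $[\,\cdot\,]_+$ discards the terms of a power series that have negative coefficients.*

All but finitely many factors equal 1. The $j$th letter of an admissible word has at most $j$ possible values once the earlier letters are fixed. The sum thus has at most $N!$ terms, independently of $n$. If all modes lie in one ladder, Eq. (6) reduces to $Z(q)=\sum_wq^{|w|}$.

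## III. Dark states in the two-mode Kerr JC model

Two modes can be treated directly, which checks Eq. (6). The only $n$-photon state annihilated by $B$ is $(z_1-z_2)^n$. It contains all $n+1$ Fock states, so it is an eigenstate of $H_f$ exactly when

$$
\omega_1+kK_1=\omega_2+(n-1-k)K_2,\qquad k=0,\dots,n-1 .\tag{7}
$$

It follows that

$$
Z(q)=\begin{cases}
(1-q)^{-1},&\omega_1=\omega_2,\ K_1=K_2=0,\\
1+q,&\omega_1=\omega_2,\ (K_1,K_2)\ne(0,0),\\
1+q^{n},&K_2=-K_1\neq0,\ \omega_2=\omega_1+(n-1)K_1,\ n\ge2,\\
1,&\text{otherwise.}
\end{cases}\tag{8}
$$

In the third case the detuning selects a single photon number. For $K_1>0$ we may take $s_1=0$ and $t_2=n$. The admissible words are $(0,n)$ and $(0,0)$, with $0$ and $n$ photons, in agreement with Eq. (8).

## IV. Dark states in the three-mode Kerr JC model

Let modes 1 and 2 have the same parameters $(\omega,K)$ with $K>0$, and let mode 3 be arbitrary. The first two letters are either $(0,0)$, leaving two segments with top 0, or $(0,1)$, leaving one segment with top 1. Equation (6) then gives Table I.

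**Table I.** $Z(q)$ for two identical modes and an arbitrary third mode, with $\delta=(\omega_3-\omega)/K$.

| | $K_3=K$ | $K_3=0$ | $K_3=-K$ | other $K_3$ |
|---|---|---|---|---|
| $\delta=0$ | $1+2q+q^3$ | $1+2q+q^2$ | $1+2q$ | $1+2q$ |
| $\delta=1$ | $1+q+q^2$ | $1+q+q^2$ | $1+q+2q^2$ | $1+q+q^2$ |
| $\delta=2,3,\dots$ | $1+q$ | $1+q$ | $1+q+2q^{\delta+1}$ | $1+q$ |
| other $\delta$ | $1+q$ | $1+q$ | $1+q$ | $1+q$ |

For three identical modes, the three-photon dark state is

$$
(z_2-z_1)(z_3-z_1)(z_3-z_2).\tag{9}
$$

Its six Fock components couple to six states with an excited atom. Subtracting the number of rows of the coupling block from the number of columns, which suffices for linear modes, would miss it.

For $\delta=1$ and any $K_3$, there is the dark state

$$
\tfrac12(z_2^2-z_1^2)-z_3(z_2-z_1).\tag{10}
$$

Here modes 1 and 2 act as one two-level system, with states $z_2-z_1$ and $(z_2^2-z_1^2)/2$. Its frequency is $\omega+K$, and it forms a singlet with mode 3.

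## V. Dark states in the four-mode Kerr JC model

Four identical nonlinear modes have ten admissible words, and

$$
Z(q)=1+3q+2q^2+3q^3+q^6 .\tag{11}
$$

Next take two identical pairs with parameters $(\omega,K)$ and $(\omega',K')$, where $K\ne K'$ are positive and $\omega+K=\omega'+K'$. The pairs lie in different ladders, and $Z(q)=1+2q+q^2+q^3$. The three-photon state is the singlet of two composite two-level systems,

$$
(z_2^2-z_1^2)(z_4-z_3)-(z_2-z_1)(z_4^2-z_3^2).\tag{12}
$$

Finally, take one ladder with $(s_1,s_2)=(0,1)$ and $t_3=t_4=2$. Every admissible word starts with $(0,1)$, which leaves the segments $[0,0]$ and $[1,1]$. The allowed endings are $(2,2)$, $(2,1)$, $(1,2)$, $(2,0)$, $(0,2)$, $(1,0)$, and $(0,1)$. Thus $Z(q)=1+2q+2q^2+2q^3$.

## VI. Dark states in the $N$-mode Kerr JC model

We now prove Eq. (6). We first confine each ladder to a subspace $\mathcal M$ on which its transition operators commute. We then construct a basis of $\mathcal M$, and finally couple the ladders.

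### A. Separation of the ladders

Fix a ladder. We denote the basis states of its rising and falling modes by

$$
x_{j,s_j+n}=\frac{z_j^n}{n!},\qquad y_{j,t_j-n}=\frac{(-z_j)^n}{n!},\tag{13}
$$

and set $x_{j,m}=0$ for $m<s_j$ and $y_{j,m}=0$ for $m>t_j$. From now on the remaining $x_{j,m}$ and $y_{j,m}$ are treated as independent variables. A state is a polynomial that is linear in the variables of each mode, and a word is a monomial.

For $i<l$, define a derivation $T_{il}$ by

$$
T_{il}\,x_{j,m}=\delta_{ml}\,x_{j,i},\qquad T_{il}\,y_{j,m}=-\delta_{mi}\,y_{j,l}.\tag{14}
$$

The part of $B_{\nu_i}$ that acts on this ladder is $T_i\equiv T_{i,i+1}$, and $[T_{il},T_l]=T_{i,l+1}$.

The commutator $[B_{\nu_i},B_{\nu_{i+1}}]$ is a sum of single-mode commutators. A linear mode has only one transition frequency and contributes nothing. On a nonlinear mode, each $B_\nu$ contains at most one transition, and two different transitions commute unless they are consecutive. A contributing mode must therefore have $|K_j|=\kappa$ and $\omega_j\in\Omega+\kappa\mathbb Z$, so it belongs to our ladder. Hence

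$$
[B_{\nu_i},B_{\nu_{i+1}}]=T_{i,i+2},\qquad [T_{il},B_{\nu_l}]=T_{i,l+1}.
$$

By Eq. (4), every dark state is annihilated by all $T_{il}$ with $l\ge i+2$. Let $\mathcal M_\alpha$ be the common kernel of these operators in the Fock space of ladder $\alpha$. Then

$$
\mathcal D\subset\Big(\bigotimes_\alpha\mathcal M_\alpha\Big)\otimes\mathcal F_{\rm lin},\tag{15}
$$

where $\mathcal F_{\rm lin}$ is the Fock space of the linear modes.

### B. Determinant states of one ladder

Let $w$ be admissible. The modes that open, change, or delete a given segment form its *cluster*. The clusters partition the ladder and are of two types.

A segment opened by (R1) at level $c$ has rising modes $j_1,\dots,j_p$, with letters $c,\dots,c+p-1$. They are followed by falling modes $k_1,\dots,k_{p'}$, with letters $c+p-1,\dots,h+1$. Here $0\le p'\le p$ and $h=c+p-p'-1$. Introduce the columns

$$
X_m=(x_{j_1,m},\dots,x_{j_p,m})^T,\qquad P_k=\sum_mX_m\,y_{k,m},
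$$

where the sum is finite. We define

$$
\begin{aligned}
\Delta&=\det(X_c,\dots,X_{h-1},X_h,P_{k_{p'}},\dots,P_{k_1}),\\
\Delta^+&=\det(X_c,\dots,X_{h-1},X_{h+1},P_{k_{p'}},\dots,P_{k_1}).
\end{aligned}\tag{16a}
$$

If the segment was deleted ($p'=p$), then $\Delta$ has only $P$ columns and we set $\Delta^+=0$.

A segment opened by (F1) with letter $t$ has only falling modes $k_1,\dots,k_{p'}$, with letters $t,\dots,h+1$. With $Y_m=(y_{k_1,m},\dots,y_{k_{p'},m})^T$, we define

$$
\Delta=\det(Y_t,\dots,Y_{h+2},Y_{h+1}),\qquad \Delta^+=-\det(Y_t,\dots,Y_{h+2},Y_h).\tag{16b}
$$

The operator $T_i$ sends $X_{i+1}$ to $X_i$, sends $Y_i$ to $-Y_{i+1}$, and annihilates every $P_k$. The ordering of the modes gives $X_{c-1}=0$ and $Y_{t+1}=0$. Differentiating a determinant therefore produces a repeated or zero column, except when $T_h$ acts on $\Delta^+$. Thus

$$
T_i\Delta=0,\qquad T_i\Delta^+=\delta_{ih}\Delta ,\tag{17}
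$$

where the second relation applies to undeleted segments. *Each surviving cluster acts as a two-level system of frequency $\nu_h$.*

We symmetrize the clusters with equal tops by expanding in auxiliary variables $\zeta_i$:

$$
\prod_{\text{clusters }C}\big(\Delta_C+\zeta_{h(C)}\Delta_C^+\big)=\sum_{\mu}\Phi_{w,\mu}\prod_i\zeta_i^{\mu_i},\qquad 0\le\mu_i\le d_i(w).\tag{18}
$$

Equation (17) gives

$$
T_i\Phi_{w,\mu}=\big(d_i(w)-\mu_i+1\big)\Phi_{w,\mu-1_i},\tag{19}
$$

where $1_i$ is a unit vector and the right side is zero if $\mu_i=0$. The $T_i$ preserve the span of these states and commute on it. Hence all $\Phi_{w,\mu}$ lie in $\mathcal M$.

To prove their independence, compare monomials at the *last* mode where they differ, and call the one with more photons there larger. In each $\Delta$, the falling modes occupy distinct levels that are at least $h+1$. The largest monomial puts $k_{p'}$ at $h+1$, then $k_{p'-1}$ at $h+2$, and so on. The rising modes, if any, must then occupy $c,\dots,c+p-1$, and the largest arrangement is the increasing one. These are precisely the letters of $w$, and this monomial has coefficient 1.

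So $\Phi_{w,0}$ has largest monomial $w$, and the $\Phi_{w,0}$ are independent. Suppose now that the $\Phi_{w,\mu}$ satisfied a nontrivial linear relation. Choose a $\mu$ occurring in it with maximal $\sum_i\mu_i$, and apply $\prod_iT_i^{\mu_i}$. By Eq. (19), the result is a nontrivial relation among the $\Phi_{w,0}$, a contradiction.

### C. Completeness of the determinant states

We show that the $\Phi_{w,\mu}$ span $\mathcal M$ by bounding its dimension.

Restrict the levels to a finite interval $I$ containing every integer within distance $N+1$ of some $s_j$ or $t_j$. The restricted space contains all $\Phi_{w,\mu}$. It is preserved by the $T_{il}$, since they only remove photons. As $I$ can be arbitrarily large, it suffices to prove completeness in this space.

Let $\mathcal U$ be the group of upper triangular matrices with unit diagonal, indexed by $I$, and let $E_{il}$ denote the matrix units. Regard each $x_j$ as a row and each $y_j$ as a column. Then $\psi(x,y)\mapsto\psi(xu,u^{-1}y)$ is a representation of $\mathcal U$ with generators $T_{il}$. Let $f_w^\psi(u)$ be the coefficient of the word $w$ in $\psi(xu,u^{-1}y)$. It is a polynomial on $\mathcal U$.

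For $i\le l$ with $i,l+1\in I$, put

$$
\gamma_{il}(\tau)=1+\sum_{b=i+1}^{l+1}\tau_bE_{ib}.
$$

For a polynomial $f$ on $\mathcal U$, let $\deg_{il}f$ be the total degree of $f(\gamma_{il}(\tau)u)$ in $\tau$, maximized over $u$. It is nondecreasing in $l$, and nonnegative if $f\neq0$.

**A degree inequality.** We first show that, for $i<l$ and $f\ne0$,

$$
\deg_{il}f\le\deg_{i,l-1}f+\deg_{ll}f .\tag{20}
$$

Let $\eta=1+\theta E_{l,l+1}$. Then $\eta\gamma_{il}(\tau)=\gamma_{il}(\tau')\eta$, where $\tau'_{l+1}=\tau_{l+1}-\theta\tau_l$ and the other components are unchanged. Consider

$$
G=f(\eta\gamma_{il}(\tau)u)=f(\gamma_{il}(\tau')\eta u).
$$

By the first form, $G$ has degree at most $\deg_{ll}f$ in $\theta$ at fixed $\tau$. By the second, it has degree at most $A=\deg_{i,l-1}f$ in $\tau'_{i+1},\dots,\tau'_l$ at fixed $\tau'_{l+1}$ and $\theta$.

A nonzero part of $G$ that is homogeneous of degree $A'\geq A$ in $\tau$ is therefore divisible by $(\tau_{l+1}-\theta\tau_l)^{A'-A}$. Its degree in $\theta$ is at least $A'-A$, so $A'\le A+\deg_{ll}f$. Setting $\theta=0$ proves Eq. (20).

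**The degree bound for a word.** Write $v\prec w$ if $v$ has fewer photons than $w$ in the *first* mode where they differ. For admissible $w$, define

$$
r_w(i,l)=\#\{\text{final segments }[c,h]:\ c\le i\le h\le l\}.\tag{21}
$$

We claim the following for every state $\psi$.

*If $f_w^\psi\ne0$, and $f_v^\psi=0$ for all $v\prec w$, then $w$ is admissible and*

$$
\deg_{il}f_w^\psi\le r_w(i,l)\quad\text{for all } i\le l.\tag{22}
$$

We use induction on the number of modes. With no modes, $f$ is constant and the claim is trivial.

Write $w=(w',m)$. Expand $\psi=\sum_b\psi_bx_b$ or $\psi=\sum_b\psi_by_b$ in the variables of the last mode. For any word $v'$ of the other modes and any allowed level $b$,

$$
f^\psi_{(v',b)}=\sum_{b'}u_{bb'}f_{v'}^{\psi_{b'}}\ \ \text{(rising)},\qquad
f^\psi_{(v',b)}=\sum_{b'}(u^{-1})_{b'b}f_{v'}^{\psi_{b'}}\ \ \text{(falling)}.\tag{23}
$$

These systems are triangular with unit diagonal. Hence $f_{v'}^{\psi_b}=0$ for all $b$ and all $v'\prec w'$, while some $f_{w'}^{\psi_b}$ is nonzero. By induction, $w'$ is admissible and every $f_{w'}^{\psi_b}$ obeys the bounds $r\equiv r_{w'}$.

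Abbreviate $f_b=f^\psi_{(w',b)}$ and $\gamma=\gamma_{il}(\tau)$. Let $Q_b(\tau)$ be the right side of Eq. (23) for $v'=w'$, with the matrix entries taken at $u$ and the functions $f_{w'}^{\psi_{b'}}$ evaluated at $\gamma u$. Each $Q_b$ has degree at most $r(i,l)$. Matrix multiplication gives

$$
f_b(\gamma u)=Q_b+\delta_{bi}\sum_{b'=i+1}^{l+1}\tau_{b'}Q_{b'}\quad\text{(rising)},\tag{24a}
$$

$$
f_b(\gamma u)=Q_b-\tau_bQ_i\quad\text{(falling)}.\tag{24b}
$$

The last term of Eq. (24b) is present only for $i<b\le l+1$. We now check the four rules.

*Rule (R1).* Equation (24a) gives $\deg_{il}f_m\le r(i,l)+\delta_{im}$, and the right side equals $r_w(i,l)$.

*Rule (R2).* The bound $\deg_{il}f_m\le r(i,l)+\delta_{im}$ still holds. In addition $f_{m-1}=0$, because $(w',m-1)\prec w$. For $b=i=l=m-1$, Eq. (24a) becomes $Q_{m-1}+\tau_mQ_m=0$. Thus

$$
\deg_{m-1,m-1}f_m\le r(m-1,m-1)-1 .
$$

Since $f_m\ne0$, a segment with top $m-1$ exists, and $w$ is admissible. Let $[c,m-1]$ be the chosen segment. Extending it raises $r(m,l)$ by one, lowers $r(i,m-1)$ by one for $c\le i\le m-1$, and changes nothing else.

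Only the pairs $(i,m-1)$ with $c\le i<m-1$ remain to be checked. Because $c$ is maximal, every segment with top $m-1$ contains such an $i$. Equation (20) then gives

$$
\deg_{i,m-1}f_m\le r(i,m-2)+r(m-1,m-1)-1=r(i,m-1)-1,
$$

as required.

*Rule (F1).* By Eq. (24b), the degree exceeds $r(i,l)$ by at most one, and only if $i\le m-1\le l$. This is exactly the contribution of the new segment.

*Rule (F2).* Now $f_{m+1}=0$. For $i\le m\le l$, Eq. (24b) gives $Q_{m+1}=\tau_{m+1}Q_i$, so $Q_i$ has degree at most $r(i,l)-1$. Applying Eq. (24b) with $b=m$, we find

$$
\deg_{il}f_m\le r(i,l)-\delta_{im},\qquad i\le m\le l .\tag{25}
$$

The case $i=l=m$ shows that a segment with top $m$ exists, so $w$ is admissible. Let $[c,m]$ be the chosen segment. Shortening it lowers $r(m,l)$ by one, raises $r(i,m-1)$ by one for $c\le i\le m-1$, and changes nothing else.

Equations (24b) and (25) give all the required bounds except for $(i,m-1)$ with $i<c$. Because $c$ is minimal, no segment with top $m$ contains such an $i$. Hence

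$$
\deg_{i,m-1}f_m\le\deg_{im}f_m\le r(i,m)=r(i,m-1).
$$

This proves Eq. (22).

**The dimension count.** A state $\psi\in\mathcal M$ is invariant under the subgroup generated by $1+\tau E_{il}$ with $l\ge i+2$. This subgroup consists of the elements of $\mathcal U$ with zero first superdiagonal. Hence $f_w^\psi(u)$ depends only on the entries $u_{i,i+1}$. Left multiplication by $\gamma_{ii}$ shifts $u_{i,i+1}$ and fixes the other such entries. So $\deg_{ii}f_w^\psi$ is the degree in $u_{i,i+1}$.

Filter $\mathcal M$ by the subspaces

$$
\mathcal M^w=\{\psi\in\mathcal M:\ f_v^\psi=0\text{ for all }v\prec w\}.
$$

The kernel of $\psi\mapsto f_w^\psi$ on $\mathcal M^w$ is the next subspace of the filtration. The last kernel is zero, since the numbers $f_w^\psi(1)$ are the coefficients of $\psi$.

By the claim, the image of this map is zero unless $w$ is admissible. In that case it consists of polynomials of degree at most $r_w(i,i)=d_i(w)$ in each $u_{i,i+1}$. Therefore

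$$
\dim\mathcal M\le\sum_{w\ \text{admissible}}\ \prod_i\big(d_i(w)+1\big).\tag{26}
$$

The right side is the number of independent states $\Phi_{w,\mu}$. They therefore form a basis of $\mathcal M$.

### D. The number and form of the dark states

By Eq. (19), the space on the right of Eq. (15) is a direct sum over $\mathbf w$ of subspaces invariant under all $B_\nu$. Each summand is a tensor product over frequencies. The factor at $\nu$ consists of the $L_\nu$ linear modes and one spin $d_{\alpha\nu}/2$ from each ladder.

The operator $B_\nu$ acts only on this factor, as the sum of the spin lowering operators and of the derivatives $\partial/\partial z_j$ of its linear modes. The generating function of the factor, by number of excitations, is

$$
W_\nu(q)=\sum_kW_{\nu,k}\,q^k=(1-q)^{-L_\nu}\prod_\alpha(1+q+\dots+q^{d_{\alpha\nu}}).
$$

If $L_\nu=0$, the kernel of $B_\nu$ consists of the lowest-weight states of the total spin. By angular-momentum addition, there are $W_{\nu,k}-W_{\nu,k-1}$ of them with $k\le\sum_\alpha d_{\alpha\nu}/2$ excitations. For larger $k$ there are none, and this difference is nonpositive. The kernel thus has generating function $[(1-q)W_\nu]_+$, and Clebsch-Gordan coupling supplies a basis.

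If $L_\nu\ge1$, choose one linear mode $z_*$ and write $B_\nu=\partial/\partial z_*+B'$. The solutions of $B_\nu\psi=0$ are $\psi=e^{-z_*B'}\varphi$, where $\varphi$ is any state independent of $z_*$. This correspondence is one-to-one and preserves the excitation number. The generating function is $(1-q)W_\nu$, which has no negative coefficients.

All monomials of $\Phi_{w,\mu}$ have $|w|+\sum_i\mu_i$ photons. Multiplying over $\nu$ and summing over $\mathbf w$ therefore proves Eq. (6).

The states also have a simple product form. Each spin above is the symmetric subspace of two-level clusters. The kernel of the total lowering operator of spins $1/2$ is spanned by products of singlets and unexcited spins [12]. Moreover, $e^{-z_*B'}$ acts separately on each cluster and each linear mode. We conclude the following.

*The dark subspace is spanned by products of the factors*

$$
\Delta_C,\qquad \Delta_C^+\Delta_{C'}-\Delta_C\Delta_{C'}^+,\qquad \Delta_C^+-z_j\Delta_C,\qquad z_j-z_k .\tag{27}
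$$

*In each product, every cluster of some admissible $\mathbf w$ occurs exactly once. The indices $j,k$ label linear modes, and the two partners in a factor have the same frequency.*

### E. Consequences and the relationship with the dark modes

**Linear modes.** If all $K_j$ vanish and there are $R$ distinct frequencies, then $Z(q)=(1-q)^{R-N}$. Only the dark-mode factors $z_j-z_k$ occur. For $R=1$ we recover $D_n=\binom{N+n-2}{N-2}$ [3]. For general $K_j$, Eq. (6) shows that $\mathcal D$ is infinite dimensional exactly when two linear modes share a frequency.

**Identical nonlinear modes.** Here a word is admissible when no prefix contains more modes with $k+1$ photons than with $k$ photons, for any $k$. Such words correspond to standard Young tableaux. Thus

$$
Z(q)=\sum_{\lambda\vdash N}f^\lambda\,q^{\sum_i(i-1)\lambda_i},\tag{28}
$$

where $f^\lambda$ is the number of standard tableaux of shape $\lambda$. This special case also follows from Schur-Weyl duality, as applied to anharmonic emitters in Ref. [13].

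**Existence.** *A nonvacuum dark state exists if and only if some pair $j\ne k$ satisfies*

$$
\omega_j=\omega_k,\qquad\text{or}\qquad K_k=-K_j\ne0\ \text{ and }\ \frac{\omega_k-\omega_j}{K_j}\in\{1,2,\dots\}.\tag{29}
$$

Sufficiency follows from Eq. (8), with the other modes in the vacuum.

For necessity, assume that no pair satisfies Eq. (29), and consider the first excited mode $j$ in a word. If it is rising, it needs a top of at least $s_j$, but all earlier tops are $s_k<s_j$. If it is falling, it needs a top of at most $t_j-1$. Earlier falling modes supply only larger tops, and a rising mode with $s_k\le t_j-1$ would form a pair with $j$ satisfying Eq. (29).

So only the vacuum words are admissible. Each frequency then carries at most one segment or one linear mode, and Eq. (6) gives $Z(q)=1$.

**Photon capacity.** *If all $K_j$ are nonzero and have the same sign, every dark state has $n\le N(N-1)/2$. For $N\ge3$, equality is attained exactly when all modes have the same $\omega_j$ and $K_j$.*

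Indeed, a factor $\Delta_C$ on $p$ modes then carries at most $\binom p2$ photons, with equality only for identical modes. A singlet of clusters with $p_1$ and $p_2$ modes carries at most

$$
\binom{p_1}2+\binom{p_2}2+1\le\binom{p_1+p_2}2
$$

photons, and this inequality is strict unless $p_1=p_2=1$. Summing over the factors in Eq. (27) gives the bound. For $N\ge3$, equality requires a single cluster of $N$ identical modes, whose state is proportional to $\prod_{j<k}(z_k-z_j)$.

## VII. Discussions and conclusions

We close with four remarks on the scope of the result.

(i) The couplings enter only through $z_j=a_j^\dagger/g_j$. Varying the nonzero $g_j$ deforms the dark states without changing their number or their energies. The frequencies and Kerr coefficients, in contrast, select the photon numbers at which dark states occur.

(ii) The same field states are stationary under the Hamiltonian $H_f$ with collective loss through the jump operator $B$. They give exact nonradiating states, at any interaction strength, of the model in Ref. [10] and of its extension to unequal resonators.

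(iii) A uniform cross-Kerr interaction is also covered, because
$$\chi\sum_{j<k}n_jn_k=\frac\chi2\Big[n(n-1)-\sum_jn_j(n_j-1)\Big].$$
At fixed $n$, it only shifts the energy and replaces $K_j$ by $K_j-\chi$.

(iv) We have assumed exact Kerr spectra, the rotating-wave form of the coupling, a single collective operator $B$, and no photon hopping. The lifetimes of nearly dark states away from the exact resonances are not addressed.

In conclusion, we have classified the dark states of the multimode JC model for arbitrary frequencies and Kerr coefficients. Equation (6) gives their number in every excitation subspace, and Eqs. (16) and (27) give their form. Although the states can entangle many modes, their existence is decided by the two-mode condition (29).
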